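\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\node}{\mathsf{sup}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\NN}{\mathbb{N}}
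\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cd}[1]{\ulcorner #1\urcorner}
\newcommand{\tp}[1]{\langle #1\rangle}

\title{On the strength of unique choice\\ in impredicative type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Calculus of Inductive Constructions, taken without any axiom, with an extensional theory that has proof-irrelevance, equality reflection, propositional extensionality, effective quotients and a description operator at every type, universes included. We show that the first theory constructs a set-theoretical model of the second, for any finite number of universes. The two theories are therefore equiconsistent and have the same higher-order arithmetic. In particular, the axiom-free calculus proves the consistency of each of its fragments with finitely many universes. The universes of the model are obtained from well-founded recursion alone, without choice, Replacement or excluded middle.
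\end{abstract}

\section{Introduction}

The kernels of Rocq and Lean implement an intensional logic, and few developments stay inside it. Even a user who refuses classical reasoning soon wants some of the following principles.

\begin{enumerate}[(1)]
\item \emph{Proof-irrelevance}: any two proofs of a proposition are equal. Werner~\cite{W08} makes this part of conversion, so that subset types get the expected equality.
\item \emph{Extensionality}: pointwise equal functions are equal, equivalent propositions are equal, and quotients exist.
\item \emph{Unique choice}, or \emph{description}: an object that is proved to exist uniquely can be named. Without this, a functional relation does not define a function.
\end{enumerate}

\noindent With all three, type theory becomes a language for toposes with universes~\cite{Streicher}. This is a common setting for constructive mathematics; see~\cite{AB} for a recent instance. The usual justification of such principles is a set-theoretical model with inaccessible cardinals, as in the last part of~\cite{W08}. That model shows that they are safe. It does not tell us whether they make the theory stronger.

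The first two principles can be explained by setoids. The third lets data flow out of the impredicative sort, and so looks much more dangerous. Applied to a universe, it turns a functional relation between integers and types into a family of types, whose sum lies in the same universe. This is a form of Replacement. Since~\cite{W97}, axioms of this kind have been postulated in order to build set-theoretical universes inside type theory.

In what follows we show that the three principles add no strength at all. We define a small axiom-free fragment $\BB$ of the Calculus of Inductive Constructions, and an extensional theory $\EE$ with (1), (2) and (3). For every $n$, the theory $\BB$ proves the soundness of a set-theoretical model of $\EE$ with $n$ universes (theorem~\ref{sound}). Hence $\BB$ and $\EE$ are equiconsistent (corollary~\ref{con}) and have the same higher-order arithmetic (theorem~\ref{cons}).

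The idea is to give up Grothendieck universes. In Aczel's model of sets as trees, we define a class of \emph{codes} for types, closed under \emph{all} set-theoretic families. Closure is then automatic, and the difficulty is to show that this class is a set. A code contains the information needed to rebuild it as a small tree, and well-founded recursion can carry out this reconstruction.

We do not obtain Replacement for arbitrary sets, and we do not decide whether $\BB$ proves the consistency of ZF. Our result shows that this question has the same answer for $\BB$ and for $\EE$.

\medskip
\noindent{\bf Related work~} Sets as trees are due to Aczel~\cite{Aczel78}. Their impredicative version was developed by Werner~\cite{W97}, Barras~\cite{Barras}, and Kirst and Smolka~\cite{KS}, who all use a choice or description axiom to get Replacement and universes. Rathjen~\cite{Rathjen} shows that a related theory, with one universe and no elimination from propositions into types, is far weaker than ZF.

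The closest work is Carneiro's recent proof~\cite{Carneiro26} that excluded middle, without choice, implies the consistency of ZF in the type theory of Lean. The mechanism behind our theorem~\ref{closure} is his: a recursion over accessibility on a large carrier, whose calls are guarded by propositions and indexed by the result of an earlier call. He applies it to ordinals, and needs excluded middle to find suitable descriptions of them. We apply it to codes, which describe themselves. This is why no axiom is needed, and why the construction extends to the whole hierarchy of universes.

Setoid models~\cite{Hofmann,Alt,ABKSS} and observational type theory~\cite{PT} account for principles (1) and (2), but not for description out of an impredicative sort. Palmgren~\cite{Palmgren} and Pitts~\cite{Pitts} interpret extensional type theory with universes in intensional type theory, in a predicative setting. Our codes are a set-theoretic version of inductive-recursive universes~\cite{Dybjer}. The encoding of functions is Aczel's~\cite{Aczel99}, as used in~\cite{LW}. Finally, two questions raised in~\cite{W08} have been settled elsewhere and play no role here: its normalization conjecture is false~\cite{AC}, and choice does not imply excluded middle in that setting~\cite{Park}.

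\section{The theories}

\subsection{Common rules}

The sorts are $\Prop$ and $\Type(i)$ for $i\geq0$. We use typed equality, with judgements $\Gamma\vdash t:T$, $\Gamma\vdash t\equiv u:T$ and $\Gamma\vdash A\leq B$. Contexts and variables obey the usual rules, and $\equiv$ is an equivalence and a congruence. The relation $\leq$ is a preorder on types. It contains $\equiv$, satisfies $\Type(i)\leq\Type(i+1)$, and is covariant in the codomain of products. If $t:A$ and $A\leq B$, then $t:B$.

Both theories have the following types, where $B$ may depend on $x:A$.
\begin{enumerate}[$\bullet$]
\item $\Prop:\Type(0)$ and $\Type(i):\Type(i+1)$.
\item $\Pi x:A.B$, with abstraction, application and $\beta$. It is in $\Prop$ when $B:\Prop$. It is in $\Type(i)$ when $B:\Type(i)$ and $A$ is in $\Prop$ or $\Type(i)$.
\item $\Sigma x:A.B:\Type(i)$, when $A:\Type(i)$ and $B$ is in $\Prop$ or $\Type(i)$. It has pairs, projections $\pi_1,\pi_2$ and their $\beta$-rules. We write $\{x:A\mid B\}$ when $B:\Prop$.
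\item $\nat:\Type(0)$, with $0$ and $\Suc\,t$.
\item $\W x:A.B:\Type(i)$, when $A,B:\Type(i)$. Writing $W$ for this type, $\node(a,h):W$ when $a:A$ and $h:B[x\backslash a]\ra W$.
\end{enumerate}
The connectives and $\exists$ have their impredicative definitions, and $a=_Ab$ is Leibniz equality. For $R:X\ra X\ra\Prop$, we write $\WF(R)$ for the induction principle
$$\Pi Q:X\ra\Prop.\ \big(\Pi x.\,(\Pi y.\,R\,y\,x\ra Q\,y)\ra Q\,x\big)\ra\Pi x.\,Q\,x .$$

\subsection{The bare theory}

The theory $\BB$ adds an empty type, and the usual dependent eliminators of this type, of $\nat$ and of $\W$-types, into all sorts and with their computation rules. It also has well-founded recursion. For $X:\Type(i)$ and a family $T\,x:\Type(j)$, the rule is
$$\frac{p:\WF(R)\qquad F:\Pi x:X.\,(\Pi y:X.\,R\,y\,x\ra T\,y)\ra T\,x}{\mathsf{wf}_{X,R,T}(p,F):\Pi x:X.\,T\,x}\quad\text{(Wf)}$$
We assume no computation rule for it. In Rocq and Lean, (Wf) is not an axiom: it comes from the eliminator of the accessibility predicate. Thus $\BB$ is a fragment of their axiom-free logics, with explicit lifts replacing cumulativity in the case of Lean. It has no proof-irrelevance and no extensionality.

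\subsection{The extensional theory}

The theory $\EE$ adds to the common rules the inclusion $\Prop\leq\Type(0)$, the $\eta$-rules for $\Pi$ and $\Sigma$, and the rules of figure~\ref{rules}. There $\varepsilon$ is a constant and $\iota x:A.P$ is a new term former.

\begin{figure}[ht]
$$\frac{P:\Prop\qquad p,q:P}{p\equiv q:P}\ \text{(Irr)}\qquad\qquad
\frac{a,b:A\qquad p:a=_Ab}{a\equiv b:A}\ \text{(Refl)}$$
$$\frac{P,Q:\Prop\qquad p:P\ra Q\qquad q:Q\ra P}{P\equiv Q:\Prop}\ \text{(Ext)}$$
$$\frac{A:\Type(i)\qquad x:A\vdash P:\Prop\qquad p:\exists!\,x:A.P}
{\iota x:A.P\ :\ A\qquad\qquad\varepsilon:P[x\backslash\,\iota x:A.P]}\ \text{(Desc)}$$
\caption{Extensional rules (the ambient context is omitted)}\label{rules}
\end{figure}

Instead of eliminators, $\EE$ has axioms, all proved by $\varepsilon$. For $\nat$, they say that $\Suc$ is injective, that $0$ is not a successor, and that induction holds for predicates $\nat\ra\Prop$. For each well-formed $W=\W x:A.B$, they say that $\node$ is injective as a map from $\Sigma x:A.(B\ra W)$ to $W$, and that induction holds for predicates $W\ra\Prop$.

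Function extensionality follows from (Refl), congruence and $\eta$. The quotient of $A$ by an equivalence $R$ is $\{Q:A\ra\Prop\mid\exists a:A.\,Q=R\,a\}$. It is effective by (Ext), and maps out of it are defined by (Desc). Transport along an equality is the identity, by (Refl).

We write $\BB_n$ and $\EE_n$ for the fragments whose derivations mention only the sorts $\Prop,\Type(0),\dots,\Type(n)$.

\subsection{Recursion from description}

One direction of the comparison is standard.

\begin{lem}[Recursion]\label{rec}
In $\EE$, under the premises of {\rm(Wf)}, there is a term $r:\Pi x:X.\,T\,x$ such that $r\,x\equiv F\,x\,(\lambda y\,p.\,r\,y)$.
\end{lem}
\begin{proof}
Define impredicatively the least relation $G:\Pi x.\,T\,x\ra\Prop$ such that $G\,x\,(F\,x\,h)$ holds whenever $G\,y\,(h\,y\,p)$ holds for all $y$ and all $p:R\,y\,x$. We prove $\exists!z.\,G\,x\,z$ by $R$-induction.

The induction hypothesis lets us form $h_0=\lambda y\,p.\,\iota z.\,G\,y\,z$, and then $G\,x\,(F\,x\,h_0)$ holds. By minimality of $G$, any $z$ with $G\,x\,z$ equals $F\,x\,h$ for some $h$ as above. The induction hypothesis and function extensionality give $h=h_0$.

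Now put $r\,x=\iota z.\,G\,x\,z$. The equation follows from uniqueness and (Refl).
\end{proof}

\begin{lem}\label{BinE}
The empty type, the eliminators and $\mathsf{wf}$ are definable in $\EE_n$, with their computation rules. So $\BB_n$ translates into $\EE_n$.
\end{lem}
\begin{proof}
The rule (Wf) is lemma~\ref{rec}. The empty type is $\bot$, and its eliminator into $C$ is $\iota z:C.\bot$.

For a $\W$-type, $\node$ is injective, and it is surjective by induction. Description gives its inverse $\out$. The immediate subtree relation is well-founded by the induction axiom. Given a step
$$c:\Pi a\,h.\,(\Pi z.\,C\,(h\,z))\ra C\,(\node(a,h)),$$
apply lemma~\ref{rec} to $F\,w\,k=c\,a\,h\,(\lambda z.\,k\,(h\,z)\,q_z)$. Here $\tp{a,h}=\out\,w$, and $q_z$ proves that $h\,z$ is an immediate subtree of $w$. This is well typed because $\node(a,h)\equiv w$ by (Refl). The equation of lemma~\ref{rec} is then the computation rule.

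For $\nat$, with steps $c_0$ and $c_{\Suc}$, use the relation $R\,m\,l=(l=\Suc\,m)$. Let $F\,l\,k$ be the unique $z:C\,l$ which equals $c_0$ if $l=0$, and equals $c_{\Suc}\,m\,(k\,m\,p)$ if $p:l=\Suc\,m$. Existence and uniqueness follow from the Peano axioms.
\end{proof}

\section{Sets as trees}\label{sets}

Fix $n$. Throughout sections~\ref{sets} to~\ref{sem} we work inside $\BB_{n+3}$, so all reasoning is intuitionistic. It is essential to separate two kinds of existence. We say that an object \emph{exists} for the quantifier of $\Prop$. We say that we \emph{compute} it when it is given by a term.

\subsection{Basic operations}

Let $V_i=\W I:\Type(i).I$, which has type $\Type(i+1)$, and let $V=V_{n+1}$. A \emph{set} is an element of $V$. We write $\{e\,j\}_{j:I}$ for $\node(I,e)$. Equality and membership are propositions, defined by structural recursion:
\begin{align*}
\{e\,j\}_{j:I}\approx\{e'k\}_{k:K}&\quad\text{iff}\quad
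(\forall j\,\exists k.\ e\,j\approx e'k)\wedge(\forall k\,\exists j.\ e\,j\approx e'k),\\
x\in\{e\,j\}_{j:I}&\quad\text{iff}\quad\exists j.\ x\approx e\,j .
\end{align*}
From now on, $=$ between sets means $\approx$. A \emph{class} is a predicate on $V$ that respects it, and an \emph{operation} is a term from sets to sets that respects it. The following is well known and uses no axiom~\cite{W97,Barras}.

\begin{lem}[Zermelo operations]\label{zermelo}
Sets with the same elements are equal, and $\WF(\in)$ holds. There are operations for $\emptyset$, $\{x,y\}$, $\bigcup x$ and $\Pow(x)$, for $\{z\in x\mid P\,z\}$ where $P$ is a class, and for $\{F(z)\mid z\in x\}$ where $F$ is an operation.
\end{lem}

For $x=\{e\,j\}_{j:I}$, the power set is indexed by $I\ra\Prop$, the subset by $\{j:I\mid P\,(e\,j)\}$, and the image by $I$. Note that images are available for operations, not for functional relations.

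We write $1=\{\emptyset\}$, $\tp{x,y}$ for Kuratowski pairs, and $\tp{x,y,z}=\tp{\tp{x,y},z}$. A \emph{function} is a single-valued set of pairs. If exactly one $u\in x$ satisfies $P$, then this element is $\bigcup\{u\in x\mid P\,u\}$. Hence the components of a pair, and the value $h(u)$ of a function at a point of its domain, are given by operations. So are $\dom h$ and $\ran h$.

Put $\hat0=\emptyset$, $\widehat{k+1}=\{\hat k\}$ and $\NN=\{\hat k\}_{k:\nat}$. By recursion on $k:\nat$, define
$$Z^0(x)=\{x\},\qquad Z^{k+1}(x)=Z^k(x)\cup\textstyle\bigcup Z^k(x)\cup\Pow(Z^k(x)),$$
and let $Z(x)=\bigcup\{Z^k(x)\}_{k:\nat}$.

\begin{lem}\label{hull}
The set $Z(x)$ is transitive and closed under unordered pairs. It contains $x$, all subsets of $1$, and all $\hat k$. If $x\in Z(y)$, then $Z(x)\subseteq Z(y)$.
\end{lem}
\begin{proof}
The stages increase. The elements of an element of $Z^k(x)$, and the subsets of $Z^k(x)$, belong to $Z^{k+1}(x)$. This gives the first two sentences. If $x\in Z^k(y)$, then $Z^m(x)\subseteq Z^{k+m}(y)$ by induction on $m$.
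\end{proof}

\subsection{Presentations}

For $i\leq n$, structural recursion and cumulativity give an embedding $t\mapsto\bar t$ of $V_i$ into $V$.

\begin{defi}[Presentation]
An \emph{$i$-presentation} of a set $x$ is an element of the type
$$\Pres_i(x)=\{t:V_i\mid\bar t\approx x\}.$$
We put $\VV_i=\{\bar t\}_{t:V_i}$ for $0\leq i\leq n$, and $\VV_{-1}=\emptyset$.
\end{defi}

Thus $x\in\VV_i$ says that an $i$-presentation of $x$ exists. It does not compute one. A presentation of $x$ is also a presentation of any set equal to $x$.

\begin{lem}[Computing presentations]\label{pres}
Let $i\leq n$; all presentations below are $i$-presentations.
\begin{enumerate}[\rm(1)]
\item Given $I:\Type(i)$, $e:I\ra V$ and a term in $\Pi j:I.\,\Pres_i(e\,j)$, we compute a presentation of $\{e\,j\}_{j:I}$.
\item Conversely, from a presentation of $x$ we compute such $I$, $e$ and presentations, with $x=\{e\,j\}_{j:I}$.
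\item From presentations of $x$ and $y$ we compute presentations of any subset of $x$, and of $\{x,y\}$, $\bigcup x$, $\Pow(x)$ and $Z(x)$.
\item We compute presentations of $\emptyset$ and of $\VV_{i-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Clauses (1) and (2) are the constructor and the destructor of $V_i$.

For (3), write $x=\{e\,j\}_{j:I}$ by (2), and use (1) with the following index types.
\begin{enumerate}[$\bullet$]
\item For a subset $x'$ of $x$, take $\{j:I\mid e\,j\in x'\}$.
\item For $\{x,y\}$, take $\nat$, sending $0$ to $x$ and successors to $y$.
\item For $\bigcup x$, take $\Sigma j:I.I_j$, where $I_j$ comes from (2) applied to $e\,j$.
\item For $\Pow(x)$, take $I\ra\Prop$, sending $Q$ to the subset $\{z\in x\mid\exists j.\ Q\,j\wedge z=e\,j\}$.
\end{enumerate}
Recursion on $k$ now presents each $Z^k(x)$. Clause (1) and a union then present $Z(x)$.

For (4), $\emptyset$ is indexed by the empty type. If $i>0$, then $V_{i-1}:\Type(i)$. For $t:V_{i-1}$, the set $\bar t$ is presented by the embedding of $t$ into $V_i$, because embeddings compose up to $\approx$. So (1) applies.
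\end{proof}

It follows that $\VV_i$ is transitive and that $\VV_{i-1}\in\VV_i$. We put
$$Z_i(x)=Z(\{x,\VV_{i-1}\}).$$
By lemma~\ref{hull}, $Z(x)\subseteq Z_i(x)\subseteq Z_{i+1}(x)$. By lemma~\ref{pres}, an $i$-presentation of $x$ computes one of $Z_i(x)$.

\section{Universes}\label{univ}

The obvious interpretation of $\Type(i)$ is $\VV_i$. But suppose $h$ is a function from $\NN$ to $\VV_i$. Each $h(u)$ has a presentation, and we have no way to select one for each $u$. So we cannot show that the sum of this family is in $\VV_i$. We therefore replace types by codes that record how they were formed.

\subsection{Codes}

\begin{defi}[Codes]\label{codes}
For $i\leq n$, let $\Code_i$ be the least class that contains every triple $\tp{f,g,X}$ such that
\begin{enumerate}[(a)]
\item $f$ is a function, $\dom f\subseteq1$, and all values of $f$ are in $\Code_i$;
\item $g$ is a function, $\dom g\subseteq Z_i(f)$, and all values of $g$ are in $\Code_i$;
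\item $X\subseteq\Pow(Z_i(\tp{f,g}))$.
\end{enumerate}
We write $\El$ for the operation that takes the third component.
\end{defi}

For a dependent product, $f$ will hold the code of the domain, $g$ the family of codes of the fibres, and $X$ the elements. The functions $f$ and $g$ may be partial, so base types need no separate clause. This matters because we cannot branch on a proposition.

The class $\Code_i$ is defined impredicatively, as the least fixed point of a monotone operator. In particular, every code is a triple satisfying (a), (b) and (c). Since $Z_i(x)\subseteq Z_{i+1}(x)$, the class $\Code_i$ is included in $\Code_{i+1}$.

\subsection{The codes form a set}

\begin{lem}[Functions]\label{fun}
Let $h$ be a function with $\dom h\subseteq D$. From an $i$-presentation of $D$ and a term of type
$$\Pi d:V.\ d\in\ran h\ra\Pres_i(d)$$
we compute an $i$-presentation of $h$.
\end{lem}
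\begin{proof}
By lemma~\ref{pres}(2), write $D=\{e\,j\}_{j:I}$, with $I:\Type(i)$ and presentations of all $e\,j$. Let
$$J=\{j:I\mid e\,j\in\dom h\}.$$
This type is in $\Type(i)$. For $j$ in $J$, the value $h(e\,j)$ is a term of type $V$, and it provably belongs to $\ran h$. The given term presents it, and lemma~\ref{pres}(3) then presents $\tp{e\,j,h(e\,j)}$. Since $\dom h\subseteq D$, we have $h=\{\tp{e\,j,h(e\,j)}\}_{j:J}$. We conclude by lemma~\ref{pres}(1).
\end{proof}

\begin{thm}[Closure]\label{closure}
For each $i\leq n$ there is a term of type $\Pi c:V.\ \Code_i(c)\ra\Pres_i(c)$.
\end{thm}
\begin{proof}
Let $\prec$ be the transitive closure of $\in$. It is well-founded because $\in$ is. We apply (Wf) to $\prec$, with the motive $T\,c=\Code_i(c)\ra\Pres_i(c)$.

Assume $\Code_i(c)$. Let $f$, $g$ and $X$ be obtained by applying the projection operations to $c$. They are terms of type $V$, so no existential statement is eliminated in forming them. We can prove that $c=\tp{f,g,X}$ and that (a), (b) and (c) hold. Every $d$ in $\ran f$ or $\ran g$ satisfies $\Code_i(d)$ and $d\prec c$. The recursive call therefore presents every such $d$. We proceed in three steps.
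\begin{enumerate}[(1)]
\item We have a presentation of $1$. By (a) and lemma~\ref{fun}, we compute one of $f$.
\item From it we compute a presentation of $Z_i(f)$. By (b) and lemma~\ref{fun}, we compute one of $g$.
\item From these two we compute a presentation of $\Pow(Z_i(\tp{f,g}))$. By (c) and lemma~\ref{pres}(3), we compute one of its subset $X$.
\end{enumerate}
Pairing the three presentations gives one of $c$.
\end{proof}

This is the only use of (Wf). Structural recursion on the tree $c$ would not suffice, since the values of $g$ are only \emph{equal} to subtrees of $c$, and we cannot choose which ones.

\begin{cor}\label{set}
The elements of the set $\CC_i=\{c\in\VV_i\mid\Code_i(c)\}$ are exactly the members of the class $\Code_i$. Moreover $\CC_i\subseteq\CC_{i+1}$ for $i<n$.
\end{cor}

\subsection{Codes for types}

Write $\cd X=\tp{\emptyset,\emptyset,X}$, and let
$$\Omega=\{\cd p\mid p\in\Pow(1)\}.$$
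We say that $c$ is \emph{true} if $\emptyset\in\El\,c$. Two elements of $\Omega$ are equal as soon as they are true under equivalent conditions. Each proposition $Q$ gives an element $\|Q\|=\cd{\{z\in1\mid Q\}}$ of $\Omega$, which is true iff $Q$ holds.

\begin{lem}[Base types]\label{base}
We have $\Omega\subseteq\CC_0$, $\cd\Omega\in\CC_0$ and $\cd\NN\in\CC_0$. For $i<n$ we have $\cd{\CC_i}\in\CC_{i+1}$.
\end{lem}
\begin{proof}
By transitivity, $\cd X\in\CC_j$ whenever $X\subseteq Z_j(\tp{\emptyset,\emptyset})$. Lemma~\ref{hull} gives this inclusion, with $j=0$, for $X\subseteq1$, for $\Omega$ and for $\NN$. Finally, $\CC_i\subseteq\VV_i\subseteq Z_{i+1}(\tp{\emptyset,\emptyset})$.
\end{proof}

For compound types, we must make sure that a product of propositions gets a code in $\Omega$. We do so by keeping the record of its formation only when some element is inhabited. Given sets $a$, $b$ and $X$, let $f_a=\{\tp{\emptyset,a}\}$, and let $Q$ be the proposition $\exists w\in X.\,\exists z.\,z\in w$. Put
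$$D(a,b)=Z(\tp{f_a,b}),\qquad
[a,b,X]=\big\langle\{y\in f_a\mid Q\},\ \{y\in b\mid Q\},\ X\big\rangle .$$

\begin{lem}[Compound types]\label{compound}
We have $\El\,[a,b,X]=X$. If $X\subseteq1$, then $[a,b,X]=\cd X\in\Omega$. If $a\in\CC_i$, if $b$ is a function from $\El\,a$ to $\CC_i$, and if $X\subseteq\Pow(D(a,b))$, then $[a,b,X]\in\CC_i$.
\end{lem}
\begin{proof}
The first claim is immediate. If $X\subseteq1$, then $Q$ is false, which gives the second.

For the third, write $[a,b,X]=\tp{f,g,X}$. Both $f$ and $g$ are functions with values in $\CC_i$, and $\dom f\subseteq1$. If $u\in\dom g$, then $Q$ holds, so $f=f_a$ and $u\in\El\,a\subseteq Z_i(f)$. If $z\in w\in X$, then $Q$ holds again, so $f=f_a$, $g=b$ and $z\in D(a,b)\subseteq Z_i(\tp{f,g})$. Thus the triple is a code, and corollary~\ref{set} puts it in $\CC_i$.
\end{proof}

\section{Semantics}\label{sem}

\subsection{Notations}

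We encode functions by their traces, and pairs by disjoint unions. For a set $A$ and operations $F$ and $B$, put
\begin{align*}
\lam(A,F)&=\{\tp{u,z}\mid u\in A,\ z\in F(u)\},\\
\app(w,u)&=\{z\in\textstyle\bigcup\bigcup w\mid\tp{u,z}\in w\},\\
(x,y)&=(\{\emptyset\}\times x)\cup(\{1\}\times y),\\
\Pi(A,B)&=\{w\subseteq A\times\textstyle\bigcup\bigcup_{u\in A}B(u)\mid\forall u\in A.\ \app(w,u)\in B(u)\},\\
\Sigma(A,B)&=\{(u,v)\mid u\in A,\ v\in B(u)\}.
\end{align*}

\begin{lem}\label{trace}
\begin{enumerate}[\rm(1)]
\item If $u\in A$, then $\app(\lam(A,F),u)=F(u)$.
\item If $F(u)\in B(u)$ for all $u\in A$, then $\lam(A,F)\in\Pi(A,B)$. Every $w\in\Pi(A,B)$ equals $\lam(A,u\mapsto\app(w,u))$.
\item $\app((x,y),\emptyset)=x$ and $\app((x,y),1)=y$.
\item $\Pi(A,B)$ and $\Sigma(A,B)$ are monotone in $B$.
\item If $B(u)\subseteq1$ for all $u\in A$, then $\Pi(A,B)=\{z\in1\mid\forall u\in A.\ \emptyset\in B(u)\}$.
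\end{enumerate}
\end{lem}
\begin{proof}
Clauses (1) to (4) follow from the injectivity of pairing and from $\emptyset\neq1$. In (5) the set $\bigcup\bigcup_{u\in A}B(u)$ is empty. The only candidate is then $w=\emptyset$, and $\app(\emptyset,u)=\emptyset$.
\end{proof}

Given sets $a$ and $b$, write $A=\El\,a$ and $B(u)=\El\,(b(u))$. We define
\begin{align*}
\Pi_{a,b}&=\Pi(A,B),\qquad\qquad\Sigma_{a,b}=\Sigma(A,B),\\
\Phi(Y)&=\Sigma\big(A,\ u\mapsto\Pi(B(u),\,v\mapsto Y)\big),\\
\W_{a,b}&=\{w\in\Pow(D(a,b))\mid\forall Y.\ \Phi(Y)\subseteq Y\ra w\in Y\}.
\end{align*}

\begin{lem}[Type formers]\label{formers}
Let $a\in\CC_i$, and let $b$ be a function from $\El\,a$ to $\CC_i$. Then $[a,b,X]\in\CC_i$ when $X$ is $\Pi_{a,b}$, $\Sigma_{a,b}$ or $\W_{a,b}$. Moreover $\W_{a,b}$ is the least set $Y$ with $\Phi(Y)\subseteq Y$.
\end{lem}
\begin{proof}
The set $D=D(a,b)$ is transitive and closed under pairs. It contains $\emptyset$, $1$, $A$ and every $B(u)$ for $u\in A$. Hence each $u\in A$ and each $v\in B(u)$ is both an element and a subset of $D$. It follows that $\Pi_{a,b}$ and $\Sigma_{a,b}$ are included in $\Pow(D)$, and $\W_{a,b}$ is so by definition. Lemma~\ref{compound} gives the first claim.

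For the same reason, $Y\subseteq\Pow(D)$ implies $\Phi(Y)\subseteq\Pow(D)$. If $\Phi(Y)\subseteq Y$, then $\W_{a,b}\subseteq Y$, so $\Phi(\W_{a,b})\subseteq Y$ by monotonicity. Together these give $\Phi(\W_{a,b})\subseteq\W_{a,b}$.
\end{proof}

\subsection{Construction}

We code the syntax of $\EE_n$ by integers, as usual. A \emph{valuation} $\rho$ is a term mapping variables to sets.

\begin{defi}
For every raw term $t$ of $\EE_n$, the set $|t|_\rho$ is defined by recursion on $t$ in figure~\ref{interp}.
\end{defi}

\begin{figure}[ht]
\begin{align*}
|x|_\rho&=\rho(x)&|\varepsilon|_\rho=|0|_\rho&=\emptyset\\
|\Prop|_\rho&=\cd\Omega&|\Type(i)|_\rho&=\cd{\CC_i}\\
|\nat|_\rho&=\cd\NN&|\Suc\,t|_\rho&=\{|t|_\rho\}\\
|\lambda x:A.t|_\rho&=\lam(\El|A|_\rho,\ u\mapsto|t|_{\rho;x\leftarrow u})&|t\;t'|_\rho&=\app(|t|_\rho,|t'|_\rho)\\
|\tp{t,t'}|_\rho&=(|t|_\rho,|t'|_\rho)&|\node(t,t')|_\rho&=(|t|_\rho,|t'|_\rho)\\
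|\pi_1t|_\rho&=\app(|t|_\rho,\emptyset)&|\pi_2t|_\rho&=\app(|t|_\rho,1)
\end{align*}
\begin{align*}
|\iota x:A.P|_\rho&=\textstyle\bigcup\{u\in\El|A|_\rho\ \mid\ |P|_{\rho;x\leftarrow u}\text{ is true}\}\\
|\mathsf Qx:A.B|_\rho&=[a,b,\mathsf Q_{a,b}]\qquad\text{for }\mathsf Q\in\{\Pi,\Sigma,\W\},\\
&\qquad\text{where }a=|A|_\rho\text{ and }b=\{\tp{u,|B|_{\rho;x\leftarrow u}}\mid u\in\El\,a\}
\end{align*}
\caption{The interpretation}\label{interp}
\end{figure}

The definition is total. It uses neither typing derivations nor tags, and it takes images only under terms.

\begin{lem}[Substitutivity]\label{subst}
If $\rho$ and $\rho'$ give equal sets to the free variables of $t$, then $|t|_\rho=|t|_{\rho'}$. Furthermore, $|t[x\backslash t']|_\rho=|t|_{\rho;x\leftarrow|t'|_\rho}$.
\end{lem}
\begin{proof}
Both claims are proved by induction on $t$. The first shows that the maps $u\mapsto|t|_{\rho;x\leftarrow u}$ of figure~\ref{interp} are operations, so that lemma~\ref{zermelo} applies to them.
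\end{proof}

\begin{lem}[Logic]\label{logic}
Suppose $|P|_{\rho;x\leftarrow u}\in\Omega$ for all $u\in\El|A|_\rho$. Then $|\Pi x:A.P|_\rho$ is in $\Omega$, and it is true iff $|P|_{\rho;x\leftarrow u}$ is true for all such $u$. The connectives and $\exists$, applied to propositions interpreted in $\Omega$, likewise have their usual meaning. If $|t|_\rho$ and $|t'|_\rho$ belong to $\El|A|_\rho$, then $|t=_At'|_\rho$ is true iff $|t|_\rho=|t'|_\rho$.
\end{lem}
\begin{proof}
The first claim is lemma~\ref{trace}(5) with lemma~\ref{compound}. It covers implication, since a proposition has at most the element $\emptyset$.

The other connectives and $\exists$ are defined by a quantifier over $\Prop$. If the intended statement $Q$ holds, the encoding is clearly true. Conversely, instantiating that quantifier with $\|Q\|$ yields $Q$.

For equality, one direction is clear. For the other, instantiate the predicate with $\lam(\El|A|_\rho,\ u\mapsto\|\,u=|t|_\rho\,\|)$.
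\end{proof}

We write $\rho\models\Gamma$ if $\rho(x)\in\El|A|_\rho$ for every $(x:A)$ in $\Gamma$.

\begin{thm}[Soundness]\label{sound}
The following is provable in $\BB_{n+3}$. For all derivations of $\EE_n$ and all $\rho\models\Gamma$:
\begin{enumerate}[$\bullet$]
\item if $\Gamma\vdash t:T$, then $|t|_\rho\in\El|T|_\rho$;
\item if $\Gamma\vdash t\equiv t':T$, then $|t|_\rho=|t'|_\rho$;
\item if $\Gamma\vdash A\leq B$, then $\El|A|_\rho\subseteq\El|B|_\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
By induction on the derivation, using lemma~\ref{subst} whenever a rule substitutes or extends the context.

\emph{Structural rules.} Variables and subsumption are immediate. Congruence holds because the interpretation of a binder depends only on $|A|_\rho$ and on the values of its body over $\El|A|_\rho$. The rules for $\leq$ follow from $\Omega\subseteq\CC_0$, $\CC_i\subseteq\CC_{i+1}$ and lemma~\ref{trace}(4).

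\emph{Formation.} The sorts and $\nat$ are handled by lemma~\ref{base}, and impredicative products by lemma~\ref{logic}. For the other products, and for $\Sigma$ and $\W$, the induction hypothesis says that $a\in\CC_i$ and that $b$ maps $\El\,a$ into $\CC_i$. Lemma~\ref{formers} applies.

\emph{Functions and pairs.} We have $\El|\mathsf Qx:A.B|_\rho=\mathsf Q_{a,b}$. Introduction, elimination, $\beta$ and $\eta$ are then given by lemma~\ref{trace}(1)--(3).

\emph{Integers.} The set $\NN$ contains $\emptyset$ and is closed under $u\mapsto\{u\}$. This map is injective and never takes the value $\emptyset$. Each element of $\NN$ equals some $\hat k$, so induction follows from induction on $k:\nat$. By lemma~\ref{logic} the axioms are true, which means that $|\varepsilon|_\rho$ belongs to them.

\emph{$\W$-types.} Let $W=\W x:A.B$. The elements of $|\Sigma x:A.(B\ra W)|_\rho$ form the set $\Phi(\W_{a,b})$. On this set, $\node$ is interpreted by the inclusion into $\W_{a,b}$. This gives its typing rule and its injectivity. Let $P$ be a semantic predicate satisfying the induction step, and let
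$$Y=\{w\in\W_{a,b}\mid\app(P,w)\text{ is true}\}.$$
Then $\Phi(Y)\subseteq Y$, so $Y=\W_{a,b}$ by lemma~\ref{formers}.

\emph{Extensional rules.} For (Irr), both proofs denote $\emptyset$. The rule (Refl) is the last claim of lemma~\ref{logic}. For (Ext), the two propositions denote elements of $\Omega$ that are true under equivalent conditions.

\emph{Description.} By lemma~\ref{logic}, exactly one $u\in\El|A|_\rho$ makes $P$ true. Then $|\iota x:A.P|_\rho=\bigcup\{u\}=u$, which gives both conclusions. This applies in particular when $A$ is a universe, since $\CC_i$ is a set.

The largest types used in the whole construction are $V$ and types of functions over it, which lie in $\Type(n+2)$. So the argument takes place in $\BB_{n+3}$.
\end{proof}

\section{Comparing the theories}

\subsection{Consistency}

\begin{cor}\label{con}
For every $n$, $\BB_{n+3}$ proves the consistency of $\EE_n$, and hence of $\BB_n$. The theories $\BB$ and $\EE$ are equiconsistent.
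\end{cor}
\begin{proof}
By lemma~\ref{logic}, $|\bot|_\rho$ is not true. So theorem~\ref{sound} shows, in $\BB_{n+3}$, that $\bot$ has no closed proof in $\EE_n$. Lemma~\ref{BinE} transfers this to $\BB_n$.

A derivation of $\bot$ in $\EE$ lies in some $\EE_n$. Applying theorem~\ref{sound} to it gives a derivation of $\bot$ in $\BB$. The converse is lemma~\ref{BinE}.
\end{proof}

Both transformations of derivations are primitive recursive. By G\"odel's second incompleteness theorem, some increase in the number of universes is unavoidable in the first statement.

\subsection{Higher-order arithmetic}

Let $\sigma_0=\nat$ and $\sigma_{k+1}=\sigma_k\ra\Prop$. A formula of \emph{higher-order arithmetic} is built with the connectives and with quantifiers over the $\sigma_k$. Its atoms are equations between terms in $0,\Suc,+,\times$, and applications $X\,x$ with $X:\sigma_{k+1}$ and $x:\sigma_k$.

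In $\BB$, predicates of higher order need not be extensional, so we have to say which ones are meant. Let $\Ext_0$ be always true, let $\sim_0$ be equality, and put
\begin{align*}
X\sim_{k+1}Y&\quad\text{iff}\quad\forall x.\ \Ext_k\,x\ra(X\,x\leftrightarrow Y\,x),\\
\Ext_{k+1}\,X&\quad\text{iff}\quad\forall x\,y.\ \Ext_k\,x\ra\Ext_k\,y\ra x\sim_ky\ra X\,x\ra X\,y .
\end{align*}
We write $\varphi^{e}$ for $\varphi$ with each quantifier over $\sigma_k$ restricted to $\Ext_k$. The theory $\BB$ proves that $\Ext_0$ and $\Ext_1$ always hold. So for second-order formulas, $\varphi^e$ and $\varphi$ are equivalent in $\BB$.

\begin{thm}[Conservativity]\label{cons}
A sentence $\varphi$ of higher-order arithmetic is provable in $\EE$ if and only if $\varphi^e$ is provable in $\BB$. In particular, $\BB$ and $\EE$ prove the same sentences of second-order arithmetic.
\end{thm}
\begin{proof}
In $\EE$, induction on $k$ shows that $\sim_k$ is equality and that $\Ext_k$ always holds. So $\varphi^e$ and $\varphi$ are equivalent there, and lemma~\ref{BinE} gives one direction.

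Conversely, suppose that $\varphi$ is provable in $\EE_n$. By theorem~\ref{sound}, $\BB$ proves that $|\varphi|$ is true. Working in $\BB$, let $D_k=\El|\sigma_k|$. Define $e_k:\sigma_k\ra V$ by $e_0\,m=\hat m$ and
$$e_{k+1}\,X=\lam\big(D_k,\ u\mapsto\|\exists x.\ \Ext_k\,x\wedge e_k\,x=u\wedge X\,x\|\big).$$
Then $e_k\,x\in D_k$ for all $x$. We claim the following, where $x$, $y$ and $X$ range over objects satisfying $\Ext$.
\begin{enumerate}[(i)]
\item $e_k\,x=e_k\,y$ iff $x\sim_ky$.
\item Every element of $D_k$ equals $e_k\,x$ for some $x$.
\item $\app(e_{k+1}X,e_k\,x)$ is true iff $X\,x$.
\end{enumerate}

Claims (i) and (ii) are clear for $k=0$. At each $k$, claim (iii) follows from (i) and the extensionality of $X$.

Assume the three claims at $k$. By lemma~\ref{trace}(2), an element $w$ of $D_{k+1}$ is determined by the truth of the $\app(w,u)$ for $u\in D_k$. With (ii) and (iii), this gives (i) at $k+1$. Given $w\in D_{k+1}$, let $X\,x$ say that $\app(w,e_k\,x)$ is true. This predicate is extensional by (i), and $e_{k+1}X=w$ by (ii) and (iii). This is (ii) at $k+1$.

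The recursion equations for $+$ and $\times$ are provable in $\EE$, so they hold in the model. By induction, $e_0$ commutes with both operations. Now (i)--(iii) and lemma~\ref{logic} give, by induction on any formula $\psi$, that $\psi^e$ holds of extensional arguments iff $|\psi|$ is true of their images under the $e_k$. Taking $\psi=\varphi$ yields $\varphi^e$.
\end{proof}

\begin{cor}
Let $\Psi$ be a set of sentences of higher-order arithmetic. Then $\EE+\Psi$ proves $\varphi$ iff $\BB+\Psi^e$ proves $\varphi^e$.
\end{cor}
\begin{proof}
Apply theorem~\ref{cons} to $\psi_1\wedge\dots\wedge\psi_m\ra\varphi$, where the $\psi_j$ are the axioms used.
\end{proof}

For instance, excluded middle in $\Prop$ is equivalent to a second-order sentence, so the comparison persists in its presence. Taking $\Psi$ empty and $\varphi$ of the form $\Pi^0_2$ shows that $\BB$ and $\EE$ have the same provably total recursive functions.

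\subsection{Intermediate theories}

Any theory lying between $\BB$ and $\EE$ has the same second-order arithmetic as both. This covers $\BB$ with any selection of the principles (1), (2) and (3) of the introduction, whether they are given as axioms or as typed conversion rules.

The theory of~\cite{W08} eliminates only non-recursive singleton propositions into types, so (Wf) is not among its rules. Let $\BB^-$ be $\BB$ without (Wf). The construction of $r$ in lemma~\ref{rec}, leaving aside its equation, needs only description and function extensionality. Over $\BB^-$, these two axioms together therefore have exactly the strength of (Wf).

General inductive definitions reduce to $\W$-types and a few basic types; for Lean this is done in~\cite{Carneiro19}. Granting that reduction, which is used nowhere above, Lean with its axioms for propositional extensionality and quotients, but without choice, is also an intermediate theory.

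\section{Conclusion and further work}

Proof-irrelevance, extensionality and unique choice can be added to the Calculus of Inductive Constructions without changing its consistency strength or its arithmetic. Their set-theoretical justification can be carried out in the calculus itself, at the cost of a fixed number of extra universes. The construction is short, and a natural next step is to check it in a proof assistant; we have not done so.

Our universes distinguish types that have the same elements but were formed differently, and theorem~\ref{closure} depends on this. The method therefore gives neither Grothendieck universes nor a model of intuitionistic ZF with Replacement. Whether excluded middle can be removed from Carneiro's theorem is left open here. By theorem~\ref{cons}, an attempt to remove it may freely use quotients, extensionality and description.

\end{document}
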